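\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\Four}{\mathcal{F}}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\Mp}{\widetilde{\mathrm{Sp}}}
\newcommand{\tnor}{\mathrm{t}_{\mathrm{nor}}}
\newcommand{\qU}{\mathrm{q}_U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\summ}{sum}
\DeclareMathOperator*{\avg}{avg}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
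\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Truncated intertwining integrals and the Takeda--Wood isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Li proved that the Takeda--Wood isomorphism carries the standard intertwining operators of a metaplectic group, in the blocks of the even and odd Weil representations, to those of odd orthogonal groups, up to an explicit power of $|2|_F$. We give a short proof. Once truncated to a suitable compact subgroup, the intertwining integral is computed by an element of the Hecke algebra, and this element is the same for the two groups. One argument covers both blocks, all Levi subgroups and all Weyl elements, in every residual characteristic. We also prove the compatibility with parabolic induction on which the statement rests. The metaplectic Gindikin--Karpelevich formula comes out as a corollary.
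\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Arthur's local intertwining relation \cite[\S 2.4]{Ar13} describes how intertwining operators act on the constituents of an induced representation. For metaplectic groups, one can study these operators by moving them to odd orthogonal groups along an isomorphism of Hecke algebras. Chen and Li \cite{CL23} did so for the two Bernstein blocks that contain the Weil representations, and applied the result to the Langlands correspondence in \cite{CL25}. The purpose of this article is to give a simpler proof of their theorem.

Let $F$ be a non-Archimedean local field with $\mathrm{char}(F)\neq 2$ and ring of integers $\oo$, and let $\psi$ be an additive character of conductor $4\oo$. Let $\tilde G=\Mp(2n)$ be the eightfold metaplectic covering of $\Sp(2n,F)$, with Weil representation $\omega_\psi=\omega_\psi^+\oplus\omega_\psi^-$. Write $G^+$ for the split $\SO(2n+1)$ and $G^-$ for its non-split inner form. Denote by $\mathcal G_\psi^\pm$ the block of $\omega_\psi^\pm$, and by $\mathcal G^\pm$ the block of the trivial representation of $G^\pm(F)$. Gan--Savin \cite{GS12} in odd residual characteristic, and Takeda--Wood \cite{TW18} in general, constructed an equivalence $\MM$ from $\mathcal G^\pm_\psi$ to the modules over a Hecke algebra $H_\psi^\pm$, together with an isomorphism
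\[ \mathrm{TW}\colon H^\pm\xrightarrow{\sim}H_\psi^\pm \]
from the Iwahori--Hecke algebra of $G^\pm$.

Let $B^{\leftarrow}\subset\Sp(2n)$ be the Borel subgroup with simple roots $2\epsilon_1,\epsilon_2-\epsilon_1,\dots,\epsilon_n-\epsilon_{n-1}$. Fix a parabolic subgroup $P=MU\supset B^\leftarrow$ and its counterpart $P^\pm=M^\pm U^\pm\subset G^\pm$, so that
\[ M=\Sp(2n^\flat)\times\prod_i\GL(n_i),\qquad M^\pm=\SO(2n^\flat+1)^\pm\times\prod_i\GL(n_i). \]
In the $-$ case we require $n^\flat\geq1$. The objects above have analogues for $\tilde M$ and $M^\pm$. Through $\mathrm{TW}$, the normalized Bushnell--Kutzko embedding $H^{M^\pm}\to H^\pm$ becomes an embedding $\tnor\colon H_\psi^{\tilde M,\pm}\to H_\psi^\pm$.

We shall prove the following two statements, which are Theorems 1.1 and 1.3 of \cite{CL23}. The first is needed to formulate the second.

\begin{Thm}[= Theorem \ref{thm:Jacquet} and Corollary \ref{cor:induction}]\label{Thm:A}
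Under the equivalences $\MM$, the normalized Jacquet functor $r_{\tilde P}$ corresponds to restriction along $\tnor$, and normalized induction $i_{\tilde P}$ corresponds to its right adjoint $\Hom_{H_\psi^{\tilde M,\pm}}(H_\psi^\pm,\cdot)$. The two isomorphisms come from projection to co-invariants and from evaluation at the identity, respectively.
\end{Thm}

\begin{Thm}[= Theorem \ref{thm:comparison}]\label{Thm:B}
Let $w$ be a Weyl element of $\Sp(2n)$ that normalizes $M$ and has minimal length, relative to $B^\leftarrow$, in its coset under the Weyl group of $M$. Let $t(w)$ be the number of $i$ for which $w(2\epsilon_i)$ is negative. Let $\pi\in\mathcal G_\psi^{\tilde M,\pm}$ and $\sigma\in\mathcal G^{M^\pm}$ have finite length, and fix a $\mathrm{TW}$-equivariant isomorphism between their Hecke modules. Under the identifications of Theorem \ref{Thm:A}, the standard intertwining operators satisfy
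\[ J_w(\pi\otimes\chi)=|2|_F^{t(w)/2}\,J_w^\pm(\sigma\otimes\chi) \]
as rational families in the unramified character $\chi$ of $\prod_i\GL(n_i,F)$.
\end{Thm}

The representatives of $w$ and the Haar measures are those of \cite{CL23}; they are recalled in \S\ref{sec:Weil} and \S\ref{sec:statement}. In the $-$ case, our $J_w$ is written $J'_w$ there.

The proof in \cite[\S\S 7--10]{CL23} reduces Theorem \ref{Thm:B} to principal series, then to spherical vectors, then to rank one, where a Gindikin--Karpelevich formula is established. In the $+$ case this takes an Iwasawa decomposition in the covering and an integration of Weil indices over $\oo^\times$. The $-$ case is handled separately, using Langlands quotients, the transfer of Plancherel measures, and the relation between $\mu$-functions and poles.

Our idea is to compare the two integrals without evaluating either. The operator $J_w$ is an integral over a unipotent group $N$. Conjugating a compact subgroup of $N$ by the powers of a central element $\lambda(\varpi)$ of $M$ gives subgroups $N_k$ that exhaust $N$. We show that, on Hecke modules, the integral over $N_k$ is evaluation at
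\begin{equation}\label{eq:intro}
\kappa^{t(w)}\cdot q^{-d(w)}\,\theta_{w^{-1}\lambda}^{-k}\,h_w\,\theta_\lambda^k .
\end{equation}
Here the $\theta$'s are translation elements, $h_w$ lies in the finite Hecke algebra, and $d(w)$ counts certain roots. All of these are the same for $\tilde G$ and $G^\pm$. The constant $\kappa$ is $1$ for $G^\pm$. For $\tilde G$ it is $|2|_F^{1/2}$, the value at $0$ of the Fourier transform of $\mathbf 1_{2\oo}$. Theorem \ref{Thm:B} follows by letting $k\to\infty$.

Three comments place this argument in the literature.
\begin{enumerate}
\item No result of \cite{CL23} is used. Apart from the basic theory of $p$-adic groups and of the Weil representation, we quote only what is needed to state the theorems: the results of \cite{TW18}, the embedding of \cite{BK98}, and the convergence and rationality of $J_w$.

\item The proof of Theorem \ref{Thm:A} is a condensed form of the one in \cite[\S 4, \S 6]{CL23}, which adapts Jacquet's lemma as found in \cite[(7.9)]{BK98} and \cite{GS12,TW18}. The computation of the co-invariants of the type and the device of fixing constants on the Weil representation are due to Chen and Li. We work with invariants of the type, as Nie \cite[\S 4.2]{Nie} does for other types. This yields an identity valid \emph{before} passing to the Jacquet module, which serves for both theorems.

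\item The new step is \S\ref{sec:J}. Its model is Langlands' lemma \cite{La89}, which recovers the long intertwining integral from the asymptotics of matrix coefficients. For descriptions of intertwining operators by Hecke algebras that go through rank one, see \cite{Ca80,HKP10,Oh23}.
\end{enumerate}

\subsection*{Structure of this article}
The known results are collected in \S\ref{sec:TW}, in a notation common to $\tilde G$ and $G^\pm$. All computations in the Schr\"odinger model are in \S\ref{sec:types}. Theorems \ref{Thm:A} and \ref{Thm:B} are proved in \S\ref{sec:Jacquet} and \S\ref{sec:J}. The Gindikin--Karpelevich formula is deduced in \S\ref{sec:GK}.

\subsection*{Conventions}
Let $\varpi$ be a uniformizer and $q$ the order of the residue field. Put $n_0=0$ in the $+$ case and $n_0=1$ in the $-$ case.

From now on the sign is fixed, and $G$ stands for either $\tilde G$ (the \emph{metaplectic side}) or $G^\pm(F)$ (the \emph{orthogonal side}). Every statement applies to both sides unless one is named. Set
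\[ \kappa:=|2|_F^{1/2}\ \text{ on the metaplectic side},\qquad \kappa:=1\ \text{ on the orthogonal side}. \]
On the metaplectic side, parabolic, Levi and compact open subgroups mean their preimages in $\tilde G$. Unipotent subgroups mean their canonical lifts, which are compatible with conjugation.

For subgroups $C,X$ of $G$ we write $C_X=C\cap X$. The symbol $\avg$ denotes an average with respect to Haar measure. Representations are complex and smooth, and genuine on the metaplectic side. We put ${}^g\pi(m)=\pi(g^{-1}mg)$.

\section{The Takeda--Wood isomorphism}\label{sec:TW}

\subsection{Compact subgroups}
Let $A\simeq(F^\times)^{n-n_0}\subset G$ be the split torus with coordinates $\epsilon_i$, $n_0<i\leq n$; on the metaplectic side it is lifted as in \S\ref{sec:Weil}. Its centralizer $M_0$ is $\Mp(2n_0)\times A$ or $\SO(2n_0+1)^\pm\times A$. Its Weyl group $\Omega$ consists of the signed permutations of these $\epsilon_i$. Up to positive multiples, the roots of $A$ form the same set on both sides:
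\[ \Sigma=\Sigma^+\sqcup-\Sigma^+,\qquad \Sigma^+=\{\epsilon_i : i>n_0\}\cup\{\epsilon_i\pm\epsilon_j: n_0<i<j\}. \]
For $\alpha\in\Sigma$, let $U_\alpha$ be the unipotent group attached to the positive multiples of $\alpha$. For a subgroup $X$, put $\Sigma_X=\{\alpha : U_\alpha\subset X\}$.

We use compact open subgroups $K'\subset I\subset K$, defined as follows.
\begin{itemize}
\item \emph{Metaplectic side.} Let $e_j,e_j^*$ be the symplectic basis, and let $K_i$ be the stabilizer of the lattice $\bigoplus_j\oo e_j\oplus\bigoplus_{j\leq i}\varpi\oo e_j^*\oplus\bigoplus_{j>i}\oo e_j^*$. Put $K=K_{n_0}$ and $I=K_{n_0}\cap\dots\cap K_n$. In the $-$ case, $I$ is called $\tilde J$ in \cite{TW18,CL23}.
\item \emph{Orthogonal side.} Let $I$ be the pointwise stabilizer of the standard alcove. Let $K\supset I$ be the standard special maximal compact subgroup, whose simple reflections all have parameter $q$.
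\end{itemize}
On both sides $K'$ is the pro-unipotent radical of $K$. It is normal in $K$, and $K$ contains representatives of $\Omega$. We use the following facts from Bruhat--Tits theory; see \cite[(6.4.9)]{BT72} and \cite[\S\S 3.1--3.5]{Ti79}.
\begin{itemize}
\item[(B1)] $I\cap M_0=K\cap M_0$. If $\alpha\in\Sigma^+$, then $I\cap U_\alpha=K\cap U_\alpha$. Otherwise $I\cap U_\alpha=K'\cap U_\alpha$, of index $q$ in $K\cap U_\alpha$. For $x\in\Omega$ we have $[IxI:I]=q^{\ell(x)}$, the length being relative to $\Sigma^+$.
\item[(B2)] Let $MU$ and $M\overline U$ be opposite parabolic subgroups with $M\supset M_0$. Then $I=I_UI_MI_{\overline U}$, and $I_M$ is generated by $I\cap M_0$ and the $I\cap U_\alpha$ with $\alpha\in\Sigma_M$. For $C\in\{K',I,K\}$, the product map $\prod_{\alpha\in\Sigma_U}(C\cap U_\alpha)\to C_U$ is bijective in any order.
\end{itemize}
For instance, on the metaplectic side $K/K'=\Sp(2n_0,\mathbb F_q)\times\Sp(2n-2n_0,\mathbb F_q)$, and $I/K'$ is the first factor times the standard Borel subgroup of the second.

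\subsection{Weil representation and Weyl representatives}\label{sec:Weil}
The representation $\omega_\psi$ is faithful and unitary on the Schwartz space $\Schw(F^n)$ of functions of $y=\sum y_ie_i^*$; see \cite[Chapter 2]{MVW87} and \cite[\S 1.3]{TW18}. The Siegel Levi subgroup $\GL(n,F)$ is lifted to $\tilde G$ so as to act by $(g\phi)(y)=|\det g|_F^{1/2}\phi({}^{\mathrm t}gy)$. The root subgroups act by
\begin{equation}\label{eq:roots}
\begin{gathered}
(x_{\epsilon_i-\epsilon_j}(s)\phi)(y)=\phi(y+sy_ie_j^*),\\
(x_{\epsilon_i+\epsilon_j}(s)\phi)(y)=\psi(2sy_iy_j)\phi(y),\qquad
(x_{2\epsilon_i}(s)\phi)(y)=\psi(sy_i^2)\phi(y).
\end{gathered}
\end{equation}
For $i>n_0$, the reflection $\epsilon_i\mapsto-\epsilon_i$ has a representative in $K$ that acts as the unitary Fourier transform $\Four_i$ in $y_i$, with kernel $\psi(2y_iy_i')$. Its square is the substitution $y_i\mapsto-y_i$. Under this kernel the annihilator of $2\oo$ is $\oo$, so comparing $L^2$-norms gives
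\begin{equation}\label{eq:Fourier}
\Four^{\pm1}\mathbf 1_{2\oo}=|2|_F^{1/2}\,\mathbf 1_\oo .
\end{equation}

On the metaplectic side, $w\in\Omega$ will be represented by any $\dot w\in K$ with
\begin{equation}\label{eq:rep}
\omega_\psi(\dot w)=\rho\prod_{i>n_0}\Four_i^{c_i},\qquad \rho\text{ a permutation of the }y_i\ (i>n_0),\quad c_i\in\Z .
\end{equation}
Exactly $t(w)$ of the $c_i$ are odd. The representatives $\tilde w$ and $\mathring w$ of \cite[\S 8.1, \S 9.1]{CL23} are by definition products of $\Four_{n_0+1}$ and signed transpositions of these variables, so they have this form. On the orthogonal side, $\dot w$ may be any representative in $K$.

\subsection{Hecke algebras}
On the metaplectic side put $\omega=\omega_\psi^\pm$ and
\[ V=\Schw(\oo/2\oo)^{\otimes n}\quad(+\text{ case}),\qquad
V=\Schw(\oo/2\varpi\oo)^{\mathrm{odd}}\otimes\Schw(\oo/2\oo)^{\otimes(n-1)}\quad(-\text{ case}). \]
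This subspace of $\omega$ is $K$-stable \cite[\S 1.4]{TW18}. On the orthogonal side let $\omega$ be the trivial representation and $V=\CC$. Denote by $\tau$ the representation of $K$ on $V$, and by $\iota\colon V\to\omega$ the inclusion.

Let $H$ be the convolution algebra, with $\mes(I)=1$, of compactly supported functions $h\colon G\to\End(V^\vee)$ such that $h(zgz')=\check\tau(z)h(g)\check\tau(z')$ for $z,z'\in I$. Thus $H=H^\pm_\psi$ or $H^\pm$. For a representation $\Pi$ of $G$, it acts on $\MM(\Pi):=\Hom_I(\tau,\Pi)$ by
\[ hf=\int_G\Pi(g)\circ f\circ{}^{\mathrm t}h(g)\,dg . \]

Put $\Omega_{\mathrm{aff}}=X_*(A)\rtimes\Omega$, with $\mu\in X_*(A)$ represented by $\mu(\varpi)$. For $x\in\Omega_{\mathrm{aff}}$, let $q_x$ be the index $[IxI:I]$ computed \emph{on the orthogonal side}. The following is classical on that side, where $T_x=\mathbf 1_{IxI}$.

\begin{theorem}[Takeda--Wood {\cite[\S\S 2--3]{TW18}}]\label{thm:TW}\leavevmode
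\begin{enumerate}
\item[(i)] The representation $\tau|_I$ is irreducible, and $\MM$ is an equivalence from the block $\mathcal G$ of $\omega$ to the category of $H$-modules. The inertial support of $\mathcal G$ is $[M_0,\omega_0\boxtimes\mathbf 1]$, where $\omega_0$ is the analogue of $\omega$ in rank $n_0$.
\item[(ii)] $H$ has a basis $(T_x)_{x\in\Omega_{\mathrm{aff}}}$, with $T_x$ supported on $IxI$. The linear map $\mathrm{TW}$ that matches the bases of the two sides is an isomorphism of algebras.
\item[(iii)] $T_x\iota=q_x\iota$ for all $x$.
\end{enumerate}
\end{theorem}

Part (iii) is how the basis is normalized in \cite[\S 2]{TW18}. For a simple reflection $s$, the element $T_s$ acts by $q_s$ on $\Hom_I(\tau,\tau_s)$, where $\tau_s\subset\omega$ is the representation of $\langle I,s\rangle$ generated by $V$. This space contains $\iota$. Both $T_x$ and $q_x$ are multiplicative along reduced expressions.

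We identify the algebras $H$ of the two sides by $\mathrm{TW}$. Observe that
\begin{equation}\label{eq:finite}
{}^{\mathrm t}T_x(g)=\tau(g)^{-1}\qquad(x\in\Omega,\ g\in IxI).
\end{equation}
Indeed, the right side defines an element of $H$ supported on $IxI$. It acts on $\iota$ by $[IxI:I]$, which is $q_x$ by (B1).

\section{Invariants of types}\label{sec:types}

\subsection{Levi subgroups}\label{sec:Levi}
Let $P=MU$ be the parabolic subgroup of the introduction, on either side. Write $M=G^\flat\times L$, where $G^\flat$ is the analogue of $G$ in rank $n^\flat$, and $L=\prod_i\GL(n_i,F)$ occupies the last $m:=n-n^\flat$ coordinates. By (B1) and (B2), $I_M=I^\flat\times I_L$ with $I_L$ the standard Iwahori subgroup of $L$. Let $\tau_M=\tau^\flat\boxtimes\mathbf 1$, acting on $V^\flat$. Its Hecke algebra $H_M$ is the tensor product of $H^\flat$ with the Iwahori--Hecke algebra of $L$.

Theorem \ref{thm:TW} therefore holds for $M$, with $\omega^\flat\boxtimes\mathbf 1$ in place of $\omega$. We write $\mathcal G^M$, $\Omega^M_{\mathrm{aff}}$, $T^M_x$, $q_x^M$, and keep the symbol $\MM$. The algebras $H_M$ of the two sides are again identified. By the description of inertial supports, $r_P$ and $i_P$ restrict to functors between $\mathcal G$ and $\mathcal G^M$.

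Let $w$ be as in Theorem \ref{Thm:B}. By minimality, $w$ preserves the set of $B^\leftarrow$-positive roots of $M$. It then preserves the positive roots of $\Sp(2n^\flat)$, the only factor that can have long roots. So $w$ fixes $\epsilon_1,\dots,\epsilon_{n^\flat}$, and in particular $w\in\Omega$. Among the roots of $L$, the $B^\leftarrow$-positive ones are those in $-\Sigma^+$. Hence $w$ preserves $\Sigma^+\cap\Sigma_M$, and (B1), (B2) give
\begin{equation}\label{eq:wIM}
\dot wI_M\dot w^{-1}=I_M .
\end{equation}

\subsection{Calculations in the Schr\"odinger model}
On the metaplectic side $V=V^\flat\otimes\Schw((\oo/2\oo)^m)$. Define $j\colon V^\flat\to V$ and $\res,\summ\colon V\to V^\flat$ by
\[ j\phi=\phi\otimes\mathbf 1_{2\oo^m},\qquad \res\phi=\phi(\cdot,0),\qquad \summ\phi=\sum_{y\in(\oo/2\oo)^m}\phi(\cdot,y). \]
These maps are $I_M$-equivariant, since $I_L$ permutes $(\oo/2\oo)^m$ and fixes $0$. Also $\res\circ j=\summ\circ j=\mathrm{id}$. On the orthogonal side, all three maps are the identity of $\CC$.

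\begin{lemma}\label{lem:type}\leavevmode
\begin{enumerate}
\item[(i)] $\tau(u)j=j$ for $u\in K_U$, and $\summ\circ\tau(\bar u)=\summ$ for $\bar u\in K_{\overline U}$.
\item[(ii)] $\avg_{u\in K'_U}\tau(u)=j\circ\res$.
\item[(iii)] $\res\circ\tau(\dot w)^{-1}\circ j=\kappa^{t(w)}\,\mathrm{id}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only the metaplectic side needs proof.

(i) Let $R=\{2\epsilon_l,\ \epsilon_l\pm\epsilon_i : l>n^\flat,\ i\neq l\}$, a set containing the roots of $U$. By \eqref{eq:roots}, the map $\phi\mapsto\phi(\cdot,0)$ on $\Schw(F^n)$ is invariant under the root subgroups indexed by $R$. As $\tau$ is unitary and $j$ is a multiple of the adjoint of $\res$, the first claim follows. For the second, $\summ$ is a multiple of $\res\circ\Four_{n^\flat+1}\cdots\Four_n$, and this Weyl element carries $-R$ to $R$.

(ii) For $y_l\in\oo$, the character $s\mapsto\psi(sy_l^2)$ is trivial on $\varpi\oo$ exactly when $\varpi y_l^2\in4\oo$, that is, when $y_l\in2\oo$. So the average of $\tau$ over $\prod_{l>n^\flat}x_{2\epsilon_l}(\varpi\oo)\subset K'_U$ is already $j\circ\res$. By (i), averaging further over $K'_U$ changes nothing.

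(iii) In \eqref{eq:rep}, $\rho$ fixes $y_1,\dots,y_{n^\flat}$, so it fixes $j\phi$. For $n_0<i\leq n^\flat$ the exponent $c_i$ is even, and $\Four^2$ is trivial on $\Schw(\oo/2\oo)$. Thus $\tau(\dot w)^{-1}j\phi=\phi\otimes\bigotimes_{l>n^\flat}\Four^{-c_l}\mathbf 1_{2\oo}$. Now apply \eqref{eq:Fourier}.
\end{proof}

\begin{lemma}\label{lem:twist}
The element $\dot w$ normalizes $L$. For every representation $\pi$ of $M$ we have $\MM({}^{\dot w}\pi)=\MM(\pi)$ as vector spaces, and $T_x^M$ acts on the former as $T^M_{w^{-1}xw}$ acts on the latter.
\end{lemma}
\begin{proof}
On the orthogonal side this is clear from \eqref{eq:wIM}, the $T_x^M$ being characteristic functions.

On the metaplectic side, the parity of $c_l$ is constant on each block of $L$, because $w$ preserves the roots of $L$. The Fourier transform in all the variables of a block conjugates the action of $g\in\GL(n_i,F)$ to that of ${}^{\mathrm t}g^{-1}$. Permutations and sign changes lie in the lifted $\GL(n,F)$. Hence $\dot w$ normalizes the lifted group $L$, and the factor $L$ is treated as on the orthogonal side.

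On $G^\flat$, the element $\dot w$ acts as conjugation by $z=\prod_{n_0<i\leq n^\flat}\Four_i^{c_i}$, a product of sign changes. We have $z\in I^\flat$ and $\tau^\flat(z)=1$, so $\pi(z)$ fixes every element of $\MM(\pi)$. This conjugation therefore changes neither $\MM(\pi)$ nor the action of $H^\flat$.
\end{proof}

\section{Jacquet functor and parabolic induction}\label{sec:Jacquet}

\subsection{Positive Hecke operators}
Call $x\in\Omega^M_{\mathrm{aff}}$ \emph{positive} if $xI_Ux^{-1}\subset I_U$ and $x^{-1}I_{\overline U}x\subset I_{\overline U}$ on both sides. Let $\delta$ be the modulus character of $P$ \emph{on the orthogonal side}, viewed as a character of $L$. On the metaplectic side $\delta_P=\delta\cdot|\det|_F$, as one sees by summing the roots of $U$. The algebra homomorphism $\tnor\colon H_M\to H$, the normalized form of the one in \cite[(6.12), (7.2)]{BK98}, satisfies
\[ \tnor(T_x^M)=\delta(x)^{1/2}\,T_x\qquad(x\text{ positive}). \]

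Let $\Pi$ be a representation of $G$, and put $e_U=\avg_{u\in I_U}\Pi(u)$. For $f\in\MM(\Pi)$, we regard $fj$ as an element of the $H_M$-module $\MM(\Pi|_M\otimes\delta_P^{-1/2})$.

\begin{lemma}\label{lem:positive}
For positive $x$ and $f\in\MM(\Pi)$, we have
\[ \bigl(\tnor(T_x^M)f\bigr)\,j=e_U\circ\bigl(T_x^M(fj)\bigr). \]
\end{lemma}
\begin{proof}
Let $\dot x\in M$ represent $x$, and put $E={}^{\mathrm t}T_x(\dot x)\in\End(V)$. Then
\begin{equation}\label{eq:E}
E\tau(z)=\tau(\dot x^{-1}z\dot x)E\qquad(z\in I\cap\dot xI\dot x^{-1}),
\end{equation}
and $T_xf=[IxI:I]\avg_{z\in I}\Pi(z\dot x)fE\tau(z)^{-1}$. The integrand is right invariant under $I\cap\dot xI\dot x^{-1}$, which contains $I_{\overline U}$. From $I=I_UI_MI_{\overline U}$ and Lemma \ref{lem:type}(i) we get
\[ (T_xf)j=[IxI:I]\;e_U\avg_{z\in I_M}\Pi(z\dot x)\,fEj\,\tau_M(z)^{-1}. \]

For $u\in I_U$ we have $\tau(u)Ej=E\tau(\dot xu\dot x^{-1})j=Ej$. By Lemma \ref{lem:type}(ii), it follows that $Ej=jE_M$ with $E_M=\res\circ Ej$. The operator $E_M$ satisfies the analogue of \eqref{eq:E} for $M$. So it defines an element of $H_M$ supported on $I_MxI_M$, necessarily a multiple of $T_x^M$. The asserted identity therefore holds with an extra factor $\gamma\in\CC$ on the right, independent of $\Pi$ and $f$.

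To find $\gamma$, take $\Pi=\omega$ and $f=\iota$. The map $\phi\mapsto\phi(\cdot,0)$ (the identity, on the orthogonal side) is a $U$-invariant $M$-map $\omega\otimes\delta_P^{-1/2}\to\omega^\flat\boxtimes\delta^{-1/2}$, and it sends $\iota j$ to $\iota^\flat$. Applying it and using Theorem \ref{thm:TW}(iii), we obtain
\[ \delta(x)^{1/2}q_x=\gamma\,\delta(x)^{-1/2}q_x^M . \]
On the orthogonal side $I\cap xIx^{-1}=(xI_Ux^{-1})(I_M\cap xI_Mx^{-1})I_{\overline U}$, so $q_x=\delta(x)^{-1}q^M_x$. Hence $\gamma=1$.
\end{proof}

For a cocharacter $\mu$ of the center of $L$, the element $T^M_\mu$ is invertible and acts on each $\MM(\pi)$ by $\pi(\mu(\varpi))$. Put $\theta_\mu=\tnor(T_\mu^M)$. Fix one such cocharacter $\lambda$, the same on both sides, with $\langle\alpha,\lambda\rangle>0$ for all $\alpha\in\Sigma_U$, and let $a=\lambda(\varpi)$. As $k\to\infty$, the groups $a^{-k}I_Ua^k$ increase to $U$, and the groups $a^{-k}I_{\overline U}a^k$ shrink to $1$. For $x=k\lambda$ with $k\geq0$, Lemma \ref{lem:positive} reads
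\begin{equation}\label{eq:theta}
(\theta_\lambda^kf)\,j=\delta_P(a)^{-k/2}\avg_{u\in a^{-k}I_Ua^k}\Pi(a^ku)\,fj .
\end{equation}

\subsection{The comparison isomorphisms}
Define $\qU\colon\MM(\Pi)\to\MM(r_P\Pi)$ by composing $fj$ with the projection $\Pi\to r_P\Pi$. By Lemma \ref{lem:type}(ii), $\qU(f)(\res\phi)$ is the class of $f(\phi)$ for every $\phi\in V$. So this is the map of \cite[\S 6.1]{CL23}.

\begin{theorem}\label{thm:Jacquet}
The map $\qU$ is bijective, and $\qU(\tnor(h)f)=h\,\qU(f)$ for all $h\in H_M$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:positive}, equivariance holds when $h$ is a combination of $T^M_x$ with $x$ positive. For arbitrary $h$ and large $k$, both $T^M_{k\lambda}$ and $T^M_{k\lambda}h$ are such combinations. Hence
\[ T^M_{k\lambda}\,\qU(\tnor(h)f)=\qU\bigl(\tnor(T^M_{k\lambda}h)f\bigr)=T^M_{k\lambda}h\,\qU(f), \]
and we cancel $T^M_{k\lambda}$.

Suppose $\qU(f)=0$. Then averaging over a large compact subgroup of $U$ kills $fj$, so $(\theta_\lambda^kf)j=0$ for large $k$ by \eqref{eq:theta}. Since $\tau|_I$ is irreducible, $\theta_\lambda^kf=0$. Thus $f=0$.

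Given $\xi\in\MM(r_P\Pi)$, lift it to an $I_M$-map $\xi'\colon V^\flat\to\Pi$. For large $k$, the image of $\Pi(a^k)\xi'$ is fixed by $I_{\overline U}$. Then $\Pi(a^k)\xi'\circ\summ$ is $I_MI_{\overline U}$-equivariant by Lemma \ref{lem:type}(i). Its average
\[ f=\avg_{u\in I_U}\Pi(ua^k)\,\xi'\circ\summ\circ\tau(u)^{-1} \]
is therefore also its average over $I$, so $f\in\MM(\Pi)$. We have $fj=e_U\Pi(a^k)\xi'$, whence $\qU(f)=\delta_P(a)^{k/2}T^M_{k\lambda}\xi$. By equivariance, $\xi$ is a multiple of $\qU(\theta_\lambda^{-k}f)$.
\end{proof}

For $\pi\in\mathcal G^M$, we view $f\in\MM(i_P\pi)$ as the function $G\to\Hom_\CC(V,\pi)$ given by $f(g)\phi=f(\phi)(g)$. For $u\in U$, $p\in M$, $z\in I$ and $h\in H$, we have
\begin{equation}\label{eq:functions}
f(upgz)=\delta_P(p)^{1/2}\pi(p)f(g)\tau(z),\qquad (hf)(g)=\int_Gf(gg')\,{}^{\mathrm t}h(g')\,dg' .
\end{equation}

\begin{corollary}\label{cor:induction}
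Put $\hat f(h)=(hf)(1)\,j$. Then $f\mapsto\hat f$ is an isomorphism of $H$-modules
\[ \MM(i_P\pi)\xrightarrow{\sim}\Hom_{H_M}(H,\MM(\pi)). \]
\end{corollary}
\begin{proof}
For $\Pi\in\mathcal G$, Theorem \ref{thm:TW}(i), Frobenius reciprocity and Theorem \ref{thm:Jacquet} give
\begin{align*}
\Hom_H(\MM(\Pi),\MM(i_P\pi))&\simeq\Hom_G(\Pi,i_P\pi)\\
&\simeq\Hom_M(r_P\Pi,\pi)\simeq\Hom_{H_M}(\MM(\Pi),\MM(\pi)).
\end{align*}
The resulting bijection is composition with $f\mapsto f(1)j$. Take $\Pi$ with $\MM(\Pi)\simeq H$.
\end{proof}

This proves Theorem \ref{Thm:A}.

\section{Identification of intertwining operators}\label{sec:J}

\subsection{Statement of the main result}\label{sec:statement}
Put $N=U\cap\dot w\overline U\dot w^{-1}$, with the Haar measure for which $\mes(K_N)=1$. The standard intertwining operator $J_w\colon i_P(\pi\otimes\chi)\to i_P({}^{\dot w}(\pi\otimes\chi))$ is
\[ (J_wf)(g)=\int_Nf(\dot w^{-1}ug)\,du . \]
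Conjugation by $\dot w$ turns this into the integral over $(U\cap U^w)\backslash U^w$ used in \cite{CL23}, where $U^w=\dot w^{-1}U\dot w$. Suppose $\pi$ has finite length. Then the integral converges absolutely against every smooth linear form on $\pi$ once $|\chi|$ is sufficiently $P$-dominant, and it extends rationally in $\chi$; see \cite[Th\'eor\`eme IV.1.1]{Wa03} and \cite[Th\'eor\`eme 2.4.1]{Li12}. When both sides occur together, we write $J_w^\pm$ on the orthogonal side.

Let $\pi$ and $\sigma$ be as in Theorem \ref{Thm:B}, with an $H_M$-isomorphism $\Phi\colon\MM(\pi)\to\MM(\sigma)$. Twisting by $\chi$ multiplies the action of $T^M_x$ by $\chi(x)$ on both sides. So $\Phi$ remains equivariant after twisting by $\chi$, and also after twisting by $\dot w$, by Lemma \ref{lem:twist}. For any of these pairs, we say that elements $f$ and $f^\pm$ of the induced Hecke modules \emph{match} if $\widehat{f^\pm}=\Phi\circ\hat f$.

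\begin{theorem}\label{thm:comparison}
If $f\in\MM(i_P(\pi\otimes\chi))$ matches $f^\pm\in\MM(i_{P^\pm}(\sigma\otimes\chi))$, then $J_wf$ matches $|2|_F^{t(w)/2}J_w^\pm f^\pm$. This is an identity of rational families in $\chi$.
\end{theorem}

The proof is in \S\ref{sec:limit}. Until then we work on either side, with an arbitrary $\pi\in\mathcal G^M$ and $f\in\MM(i_P\pi)$.

\subsection{Evaluation at a Weyl element}
The set $(\Sigma^+\cap\Sigma_M)\cup\Sigma_U$ is a positive system, so it equals $v\Sigma^+$ for a unique $v\in\Omega$. For $x\in\Omega$ put $S_x=q_x^{-1}T_x$, which is invertible by the quadratic relations. Define
\[ h_w:=(S_{v^{-1}})^{-1}\,S_{v^{-1}w^{-1}}\in H . \]
This element is the same on both sides.

\begin{lemma}\label{lem:evaluation}
We have $f(\dot w^{-1})\,j=\kappa^{t(w)}\hat f(h_w)$.
\end{lemma}
\begin{proof}
For $g\in K$ put $\varphi_f(g)=f(g)\tau(g)^{-1}j$. By \eqref{eq:functions} and Lemma \ref{lem:type}(i), this function is right $I$-invariant and left $K_U$-invariant. By \eqref{eq:finite},
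\[ \varphi_{S_xf}(g)=\avg_{g'\in IxI}\varphi_f(gg')\qquad(x\in\Omega). \]
The choice of $v$ gives $\dot vI\dot v^{-1}=K_UI_MK'_{\overline U}$, by (B1) and (B2). Since $\dot w$ normalizes $K'$ and $I_M$, we get $\dot vI\dot v^{-1}\dot w^{-1}I=K_U\dot w^{-1}I$. Likewise $\dot vI\dot v^{-1}I=K_UI$. Hence, for every $f$,
\[ \varphi_{S_{v^{-1}w^{-1}}f}(\dot v)=\varphi_f(\dot w^{-1}),\qquad \varphi_{S_{v^{-1}}f}(\dot v)=\varphi_f(1). \]
Apply the second identity to $h_wf$ and compare with the first. This gives
\[ \hat f(h_w)=\varphi_{h_wf}(1)=\varphi_f(\dot w^{-1})=Dj,\qquad\text{where } D:=f(\dot w^{-1})\tau(\dot w). \]

For $u\in K'_U$ we have $\dot wu\dot w^{-1}\in K'\subset I$, so $D\tau(u)=f(u\dot w^{-1})\tau(\dot w)=D$. By Lemma \ref{lem:type}(ii), $D=Dj\circ\res$. Lemma \ref{lem:type}(iii) now yields
\[ f(\dot w^{-1})j=D\tau(\dot w)^{-1}j=Dj\circ\res\circ\tau(\dot w)^{-1}j=\kappa^{t(w)}Dj. \qedhere \]
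\end{proof}

\subsection{Truncated integrals}
Put $N_k=a^{-k}I_Na^k$ for $k\geq0$. These compact groups increase to $N$. By (B1) and (B2), $\mes(I_N)=q^{-d(w)}$, where $d(w):=|\Sigma_N\smallsetminus\Sigma^+|$ is the same on both sides. The next result is the precise form of \eqref{eq:intro}.

\begin{proposition}\label{prop:truncated}
For every $k\geq0$,
\[ \int_{N_k}f(\dot w^{-1}u)\,j\,du=\kappa^{t(w)}\,q^{-d(w)}\,\hat f\bigl(\theta_{w^{-1}\lambda}^{-k}\,h_w\,\theta_\lambda^k\bigr). \]
\end{proposition}
\begin{proof}
Let $b=\dot w^{-1}a\dot w$. It lies in $L$ by Lemma \ref{lem:twist}, so $b=(w^{-1}\lambda)(\varpi)$. Evaluate \eqref{eq:theta} at $\dot w^{-1}$, using $\dot w^{-1}a^k=b^k\dot w^{-1}$:
\[ (\theta_\lambda^kf)(\dot w^{-1})\,j=\Bigl(\frac{\delta_P(b)}{\delta_P(a)}\Bigr)^{k/2}\pi(b)^k\avg_{u\in a^{-k}I_Ua^k}f(\dot w^{-1}u)\,j . \]

Let $N'=U\cap\dot wU\dot w^{-1}$. The integrand is left $N'$-invariant, and $I_U=I_{N'}I_N$ by (B2). So the average may be taken over $N_k$ instead.

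Let $\nu$ and $\nu'$ be the moduli of conjugation by $a$ on $N$ and $N'$. Then $\delta_P(a)=\nu'\nu$. Since $w\Sigma_U=\Sigma_{N'}\sqcup-\Sigma_N$, we also have $\delta_P(b)=\nu'\nu^{-1}$. The scalar in front is thus $\nu^{-k}=q^{d(w)}\mes(N_k)$, and
\[ (\theta_\lambda^kf)(\dot w^{-1})\,j=q^{d(w)}\,\pi(b)^k\int_{N_k}f(\dot w^{-1}u)\,j\,du . \]

By Lemma \ref{lem:evaluation}, the left side equals $\kappa^{t(w)}\hat f(h_w\theta_\lambda^k)$. To finish, note that $\pi(b)$ acts on $\MM(\pi)$ as $T^M_{w^{-1}\lambda}$, and that $\hat f$ is $H_M$-linear.
\end{proof}

\subsection{Passage to the limit}\label{sec:limit}
\begin{proof}[Proof of Theorem \ref{thm:comparison}]
First let $|\chi|$ be so dominant that the integrals converge on both sides. Since $J_w$ commutes with $H$, we have $\widehat{J_wf}(h)=\int_N(hf)(\dot w^{-1}u)j\,du$. Proposition \ref{prop:truncated}, applied to $hf$, gives
\[ \widehat{J_wf}(h)=\kappa^{t(w)}\,q^{-d(w)}\lim_{k\to\infty}\hat f\bigl(\theta_{w^{-1}\lambda}^{-k}\,h_w\,\theta_\lambda^k\,h\bigr),\qquad h\in H. \]
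The limit is taken in the finite-dimensional space $\MM(\pi)$, and $\kappa=|2|_F^{1/2}$. The same formula holds for $J_w^\pm f^\pm$ in $\MM(\sigma)$, with the same elements of $H$ and with $\kappa=1$. Applying $\Phi$ proves the theorem for these $\chi$.

These $\chi$ are Zariski dense, so it remains to see that matching depends rationally on $\chi$. Choose representatives $g_i$ for the finite set $P\backslash G/I$. Multiplication by the function $pg_iz\mapsto\chi(p)$, for $p\in P$ and $z\in I$, identifies $\MM(i_P(\pi\otimes\chi))$ with the fixed finite-dimensional space $\MM(i_P\pi)$. In these coordinates each $f(g)$, hence each $\hat f(h)$, is regular in $\chi$. The same holds for $\sigma$ and for the $\dot w$-twists. Matching is thus the unique solution of a linear system whose coefficients are regular in $\chi$. It is rational by Cramer's rule.
\end{proof}

\section{Application}\label{sec:GK}

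\subsection{The Gindikin--Karpelevich formula}
Take $M=M_0$, $\pi=\omega_0\boxtimes\chi$ and $\sigma=\mathbf 1\boxtimes\chi$, with $\Phi(\iota^\flat)=1$. On the orthogonal side, the $K$-fixed vectors of $i_{P^\pm}\sigma$ form a line, spanned by the function $f^\pm_\chi$ with $f^\pm_\chi(1)=1$. One has $J^\pm_wf^\pm_\chi=c^\pm(w,\chi)f^\pm_{w\chi}$, where $c^\pm(w,\chi)$ is the product computed in \cite[Theorem 3.1]{Ca80}. We can now recover the formulas of \cite[\S\S 8--9]{CL23}.

\begin{corollary}
On the metaplectic side, $\Hom_K(\tau,i_P\pi)$ is a line, spanned by an element $f_\chi$ with $f_\chi(g)=\res\circ\tau(g)$ for $g\in K$. For all $w\in\Omega$,
\[ J_wf_\chi=|2|_F^{t(w)/2}\,c^\pm(w,\chi)\,f_{w\chi}. \]
\end{corollary}
\begin{proof}
By \eqref{eq:finite}, the element $(\sum_{x\in\Omega}q_x)^{-1}\sum_{x\in\Omega}T_x$ projects $\MM(\Pi)$ onto $\Hom_K(\tau,\Pi)$ on both sides. So the element $f_\chi$ that matches $f_\chi^\pm$ spans $\Hom_K(\tau,i_P\pi)$. It satisfies $f_\chi(1)j=\iota^\flat$. By Lemma \ref{lem:type}(ii), $f_\chi(1)=\res$, and $K$-equivariance gives its values on $K$. Now apply Theorem \ref{thm:comparison}.
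\end{proof}

\begin{remark}
As a check, take $n=1$ in the $+$ case, with $w\neq1$ and $\langle\epsilon_1,\lambda\rangle=1$. Then $d(w)=0$ and $h_w=q^{-1}T_w$, and $\theta=\theta_\lambda$ satisfies $T_w\theta=\theta^{-1}T_w+(q-1)\theta$. By induction,
\[ \theta^kh_w\theta^k=h_w+(1-q^{-1})(\theta^2+\theta^4+\dots+\theta^{2k}). \]
With $z=\chi(a)$, Proposition \ref{prop:truncated} gives the truncated integrals of $f_\chi$ as
\[ |2|_F^{1/2}\bigl(1+(1-q^{-1})(z^2+z^4+\dots+z^{2k})\bigr). \]
These are the partial sums of the series found in \cite[\S 8.3]{CL23} by integrating Weil indices.
\end{remark}

\end{document}
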